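\documentclass[12pt,english,preprint,aps,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Post-AdS Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed form is obtained for the Hamiltonian of $N$ gravitating particles in
global anti-de Sitter spacetime of dimension $d+1\geq4$. It is of first order in
Newton's constant, exact in the momenta, and free of radiation variables. The
two-body motion is integrable. For every $N\geq3$ and all positive masses, the
motion is proved to have positive topological entropy. For three particles a
hyperbolic horseshoe is constructed and its Lyapunov exponent is computed. In
terms of the anomalous dimension $\gamma$ and the twist of the dual conformal
primaries, the exponent approaches $d\sqrt{d-2}\,|\gamma|$ divided by the twist
when the spin and the twist are large.
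\end{abstract}
\maketitle

\section{Introduction}

The many-body problem of general relativity in flat spacetime goes back to the
slow-motion expansion of \cite{EIH}. At first order in Newton's constant the
restriction on velocities can be lifted, and the $N$-particle Hamiltonian is
known in closed form \cite{LSB}. Lowe and Thorlacius \cite{LT} introduced the
corresponding post-AdS expansion around four-dimensional anti-de Sitter (AdS)
spacetime. Their Hamiltonian contains unevaluated volume integrals and couplings
to gravitational waves. It is defined on a Poincar\'e patch, which a massive
particle leaves within one orbit. They argued that the repeated interactions of
confined particles should produce classical chaos, and hence level repulsion
among the primary operators of the dual conformal field theory (CFT). The chaos
itself was left as an expectation.

Most other work concerns two particles. Binding energies have been obtained from
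probes of Schwarzschild-AdS \cite{FKW,KSS,KNP,DZ}, in the Newtonian limit
\cite{MZ}, and recently from Hamiltonians of second post-Newtonian order
\cite{LW1,LW2}. For more particles, quantum Hamiltonians built from pair
interactions have been studied at low twist \cite{FFK,FFLMN}. Closest to our
setting is the work of Kravchuk and Mann \cite{KM}, who describe states of
minimal twist by points on a hyperbolic disk and find their classical limit at
large spin. In that sector three particles have a single reduced degree of
freedom, so they cannot be chaotic. We know of no earlier proof of chaos for the
post-AdS problem in four or more dimensions.

In this paper we first put the Hamiltonian in closed form, in global
AdS$_{d+1}$ for any $d\geq3$. The interaction is a sum of $SO(2,d)$ invariant
pair potentials, given for $d=3$ by complete elliptic integrals. The pair
potential is fixed by the probe limit, and we claim no novelty for two-body
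binding energies. What we need is the interaction as a function on the whole
$N$-particle phase space.

Our main result is that \emph{this Hamiltonian has positive topological entropy
for every $N\geq3$ and every choice of positive masses}. The value $N=3$ is the
smallest possible. For three particles we construct a uniformly hyperbolic
horseshoe and find its Lyapunov exponent. The particles on these orbits stay many
AdS radii apart, so close encounters play no role. The Hamiltonian is derived in
perturbation theory, as in \cite{LSB,LT}, and the statements about chaos are
theorems about that Hamiltonian.

The proof uses a separation of time scales at large spin. The fast variables have
three saddle points, and the slow drift brings pairs of them to equal energy in
turn. Each time this happens there are two routes from one saddle to the next. We
turn sequences of such choices into orbits with the methods of Fenichel
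\cite{Fen} and Shilnikov \cite{Shi}. Related shadowing results for Hamiltonian
systems appear in \cite{BG,BN,Bol}. Further particles are then added one at a
time, by a variational argument based on ideas of \cite{AA,BK,Mat}.

We begin with the free motion and the first order field, and then evaluate the
Hamiltonian. Chaos is established for three particles in Section~\ref{sec:three}
and for any larger number in Section~\ref{sec:many}.

\section{Bulk Dynamics}

We set the AdS radius to one and work on the universal cover of the hyperboloid
$X\cdot X=-1$ in $\mathbb{R}^{2,d}$, with metric
\begin{equation}
ds^{2}=-(1+r^{2})dt^{2}+\frac{dr^{2}}{1+r^{2}}+r^{2}d\Omega_{d-1}^{2}\,.
\end{equation}
The conformal metric on the boundary is held fixed. With $r=|\mathbf{x}|$, the
free Hamiltonian is
\begin{equation}
H_{0}=\sum_{A}\bar{m}_{A}\sqrt{1+\mathbf{x}_{A}^{2}}\,,\qquad
\bar{m}_{A}=\sqrt{m_{A}^{2}+\mathbf{p}_{A}^{2}
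+(\mathbf{x}_{A}\cdot\mathbf{p}_{A})^{2}}\,.
\end{equation}
A phase space point at $t=0$ determines the geodesic $X_{A}\cos\tau+U_{A}\sin\tau$,
where $\tau$ is proper time and, dropping the particle label,
\begin{equation}
X=\big(\sqrt{1+\mathbf{x}^{2}},\,0,\,\mathbf{x}\big)\,,\qquad
U=\frac{1}{m}\big(\sqrt{1+\mathbf{x}^{2}}\;\mathbf{x}\cdot\mathbf{p},\;\bar{m},\;
\mathbf{p}+(\mathbf{x}\cdot\mathbf{p})\mathbf{x}\big)\,.\label{eq:XU}
\end{equation}
The one-particle phase space is thus the space of timelike geodesics. The
isometries act on it canonically, with charges $m\,X\wedge U$. Every free orbit
has period $2\pi$ in both $\tau$ and $t$.

Consider two geodesics and bring $B$ to rest at $r=0$. Particle $A$ then moves on
an ellipse. Using the remaining isometries and the origin of $\tau$, we can write
its worldline as
\begin{equation}
\big(\sqrt{1+a^{2}}\cos\tau,\;\sqrt{1+b^{2}}\sin\tau,\;a\cos\tau,\;b\sin\tau,\;
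0,\ldots\big)\,,\qquad a\geq b\geq0\,.\label{eq:ellipse}
\end{equation}
In an arbitrary frame, $1+a^{2}$ and $1+b^{2}$ are the eigenvalues of
$\mathsf{M}\mathsf{M}^{T}$, where
\begin{equation}
\mathsf{M}=\begin{pmatrix}X_{A}\cdot X_{B} & X_{A}\cdot U_{B}\\
U_{A}\cdot X_{B} & U_{A}\cdot U_{B}\end{pmatrix}.\label{eq:M}
\end{equation}
Exchanging the particles transposes $\mathsf{M}$, so $a$ and $b$ are symmetric in
$A$ and $B$. The geodesics collide precisely when $b=0$, which we exclude. Along
\eqref{eq:ellipse} we have $r^{2}=a^{2}\cos^{2}\tau+b^{2}\sin^{2}\tau$ and
\begin{equation}
\dot{t}=\frac{e}{1+r^{2}}\,,\qquad
e^{2}=\dot{r}^{2}+(1+r^{2})\Big(1+\frac{a^{2}b^{2}}{r^{2}}\Big)\,,\qquad
\ddot{r}=-r+\frac{a^{2}b^{2}}{r^{3}}\,,\label{eq:radial}
\end{equation}
with $e^{2}=(1+a^{2})(1+b^{2})$. Angle brackets will denote the average over a
period.

\section{First Order Solution}

\subsection{Metric perturbation}

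At first order in $G_{N}$ the sources move on geodesics. The field of particle $B$
is then the linearized Schwarzschild-AdS solution, which in its rest frame reads
\begin{equation}
h_{B}=\frac{2\kappa m_{B}}{r^{d-2}}\Big(dt^{2}+\frac{dr^{2}}{(1+r^{2})^{2}}\Big)\,,
\qquad\kappa=\frac{8\pi G_{N}}{(d-1)\,\mathrm{vol}(S^{d-1})}\,.\label{eq:hB}
\end{equation}
For $d=3$ we have $\kappa=G_{N}$. The boundary conditions are invariant under
isometries, so $\sum_{B}h_{B}$ solves the linearized Einstein equations with
these boundary conditions, globally in time. It has period $2\pi$. The general
solution is obtained by adding a free radiation field.

The self-field of a particle is static and isotropic in its rest frame. It exerts
no force and is absorbed into the mass. Particle $A$ therefore follows a geodesic
of the metric perturbed by the other particles and by the radiation.

\subsection{Secular motion}

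A metric perturbation $h$ changes the action of particle $A$ by
$\frac{m_{A}}{2}\int h_{\mu\nu}\dot{x}^{\mu}\dot{x}^{\nu}d\tau$. The change in its
Hamiltonian, averaged along a free orbit, is therefore
\begin{equation}
V_{A}[h]=-\frac{m_{A}}{2}\big\langle h_{\mu\nu}\dot{x}^{\mu}\dot{x}^{\nu}
\big\rangle\,.\label{eq:VA}
\end{equation}
A periodic gauge transformation adds a total derivative, so this quantity is
gauge invariant.

Radiation does not contribute to \eqref{eq:VA}. In the rest frame of $A$ a free
field is, up to gauge, a sum of normal modes with non-zero integer frequencies
\cite{IW}. Each mode averages to zero on the worldline $r=0$. Thus at this order
the particles neither build up radiation nor respond to it secularly.

Let $Z_{A}(t)$ be the free geodesic that has the position and momentum of
particle $A$ at time $t$. The equations of motion take the form
$dZ/dt=Y(Z,t)+O(G_{N}^{2})$, where $Y$ is of order $G_{N}$ and periodic in $t$.
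The periodic substitution $Z\to Z+\chi(Z,t)$, with
$\partial_{t}\chi=Y-\langle Y\rangle$, replaces $Y$ by its average. The $A$
component of $\langle Y\rangle$ is the Hamiltonian vector field of
$\sum_{B\neq A}V_{A}[h_{B}]$ with respect to $Z_{A}$. It remains to see that a
single Hamiltonian serves for all $A$.

\section{Hamiltonian}

Inserting \eqref{eq:hB} into \eqref{eq:VA} gives $-\kappa m_{A}m_{B}$ times the
average of $r^{2-d}(e^{2}+\dot{r}^{2})/(1+r^{2})^{2}$. Equations \eqref{eq:radial}
imply
\begin{equation}
\frac{e^{2}+\dot{r}^{2}}{r^{d-2}(1+r^{2})^{2}}
=\frac{1}{r^{d-2}}\Big(1+\frac{(d-1)\dot{r}^{2}}{1+r^{2}}\Big)
+\frac{d}{d\tau}\Big(\frac{r^{3-d}\dot{r}}{1+r^{2}}\Big)\,.
\end{equation}
Hence $V_{A}[h_{B}]=-\kappa m_{A}m_{B}W(a,b)$, where
\begin{equation}
W(a,b)=\Big\langle\frac{1}{r^{d-2}}\Big(1+\frac{(d-1)\dot{r}^{2}}{1+r^{2}}\Big)
\Big\rangle\,.\label{eq:W}
\end{equation}
This is symmetric in $A$ and $B$, so the sum over pairs generates the secular
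motion of every particle. It is also invariant under isometries, and in
particular commutes with $H_{0}$. Restoring the free motion, we obtain
\begin{equation}
H=H_{0}+V\,,\qquad V=-\kappa\sum_{A<B}m_{A}m_{B}\,W(a_{AB},b_{AB})\,,\label{eq:H}
\end{equation}
with $a_{AB}$ and $b_{AB}$ given in terms of positions and momenta by
\eqref{eq:XU} and \eqref{eq:M}. For $d=3$, eliminating $\dot{r}^{2}$ with
\eqref{eq:radial} and using \eqref{eq:ell} gives
\begin{equation}
W=\frac{2}{\pi a}\Big[2(1+b^{2})\,\boldsymbol{\Pi}\Big(\frac{a^{2}-b^{2}}{1+a^{2}},
k\Big)-\mathbf{K}(k)-2a^{2}\,\mathbf{E}(k)\Big]\,,\qquad
k^{2}=1-\frac{b^{2}}{a^{2}}\,.\label{eq:W3}
\end{equation}

As a check, \eqref{eq:W} reduces to the averaged Newtonian potential for small
orbits. For $d=4$ it equals $(3(e-ab)^{2}-1)/2ab$. A light particle with angular
momentum $\ell$ and radial action $n$ has $ab=\ell/m_{A}$ and $e-ab=1+2n/m_{A}$.
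This gives $V=-\kappa m_{B}(m_{A}^{2}+6m_{A}n+6n^{2})/\ell$, the classical limit
of the heavy-light anomalous dimension in \cite{KNP}.

Both $H_{0}$ and $V$ are conserved. The first confines the motion to a compact
set. The second prevents collisions, since $W$ is positive and diverges as $b\to0$
at bounded $a$. The flow therefore exists for all time. Note also that $G_{N}$
enters the flow of $V$ only through the unit of time. Any chaos we find is
present at arbitrarily weak coupling.

\section{Three-Body Chaos\label{sec:three}}

\subsection{Planar motion}

States in which all particles move in one plane through the origin are the fixed
points of a reflection, and so form an invariant submanifold. Its symmetry algebra
is $so(2,2)=so(2,1)\oplus so(2,1)$. The self-dual and anti-self-dual parts of
$X\wedge U$ are unit timelike vectors $\xi^{\pm}$ in $\mathbb{R}^{1,2}$, and the
two sets of charges are $m\xi^{\pm}/2$. A particle is thus a pair of points on two
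hyperbolic planes, each carrying $m/2$ times its area form.

Let $c^{\pm}_{AB}$ be the hyperbolic cosine of the distance between
$\xi_{A}^{\pm}$ and $\xi_{B}^{\pm}$. Evaluating the charges on \eqref{eq:ellipse}
gives $c^{\pm}=e\pm ab$, with the signs exchanged for the opposite sense of
rotation. In either case
\begin{equation}
2ab=|c^{+}-c^{-}|\,,\qquad
2r^{2}=c^{+}c^{-}-1+\sqrt{\big((c^{+})^{2}-1\big)\big((c^{-})^{2}-1\big)}\,
\cos2\tau\,.\label{eq:rc}
\end{equation}
The lengths $M_{\pm}$ of the vectors $\sum_{A}m_{A}\xi_{A}^{\pm}$ are conserved,
\begin{equation}
M_{\pm}^{2}=\sum_{A}m_{A}^{2}+2S_{\pm}\,,\qquad
S_{\pm}=\sum_{A<B}m_{A}m_{B}\,c_{AB}^{\pm}\,.\label{eq:Mpm}
\end{equation}
In the center of mass frame $M_{\pm}=H_{0}\pm\ell$, where $\ell$ is the total
angular momentum. In CFT language $M_{-}$ is the twist of the unperturbed primary
and $V$ is its anomalous dimension.

Any two-body state is planar in a suitable frame, and \eqref{eq:Mpm} then makes
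$V$ a function of $M_{\pm}$ alone. Its flow is a uniform rotation of the two
hyperbolic planes. The two-body problem is therefore integrable, with zero
entropy.

For three particles define, with $(i,j,k)$ cyclic,
\begin{equation}
u_{i}=\frac{m_{j}m_{k}c_{jk}^{+}}{S_{+}}\,,\qquad
v_{i}=\frac{m_{j}m_{k}c_{jk}^{-}}{S_{-}}\,,\qquad
\sigma_{\pm}=\frac{m_{1}m_{2}m_{3}}{S_{\pm}^{3/2}}
\det(\xi_{1}^{\pm},\xi_{2}^{\pm},\xi_{3}^{\pm})\,.
\end{equation}
Then $\sum u_{i}=\sum v_{i}=1$, and the Gram determinant gives
\begin{equation}
\sigma_{-}^{2}=2v_{1}v_{2}v_{3}-\frac{1}{S_{-}}\sum_{i}m_{i}^{2}v_{i}^{2}
+\frac{(m_{1}m_{2}m_{3})^{2}}{S_{-}^{3}}\,.\label{eq:gram}
\end{equation}
Up to orientation $\{c_{23},c_{31}\}=(2/m_{3})\det(\xi_{1},\xi_{2},\xi_{3})$, so
$\{v_{1},v_{2}\}=2\sigma_{-}/\sqrt{S_{-}}$ and cyclically. The same formulas hold
for $u$, $\sigma_{+}$ and $S_{+}$.

Let $D$ be the set of $v$ for which $v_{i}\geq\epsilon_{i}\equiv m_{j}m_{k}/S_{-}$
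and \eqref{eq:gram} is non-negative. The point $z=(v,\sigma_{-})$ lies on a sphere
made of two copies of $D$ glued along $\partial D$. The reduced phase space is the
product of two such spheres, and has two degrees of freedom.

\subsection{Large spin}

Put $\nu=d/2>1$ and let $c^{+}\to\infty$ at fixed $c^{-}$. To relative order
$1/c^{+}$ we may replace $1+r^{2}$ by $r^{2}$ in \eqref{eq:W}. Integration by parts
gives $(d-1)\langle\dot{r}^{2}r^{-d}\rangle=\langle\ddot{r}\,r^{1-d}\rangle$, so
the average becomes $a^{2}b^{2}\langle r^{-d-2}\rangle$. By \eqref{eq:rc} and
\eqref{eq:leg},
\begin{equation}
W=(c^{+}/2)^{1-\nu}\big[P_{\nu}(c^{-})+O(1/c^{+})\big]\,,\label{eq:Wlarge}
\end{equation}
where the bracket is analytic in $1/c^{+}$ and $c^{-}$. The Legendre function
grows as $C_{\nu}(c^{-})^{\nu}$, with $C_{\nu}$ given in the Appendix. We write
\begin{equation}
V=-V_{0}K_{\delta}\,,\qquad V_{0}=\kappa C_{\nu}(S_{+}/2)^{1-\nu}S_{-}^{\nu}\,,
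\qquad\delta=\sqrt{S_{-}/S_{+}}\,.\label{eq:V0}
\end{equation}
We keep $u$ in a compact part of the open simplex and take $\sigma_{+}>0$. At
fixed $S_{-}$ both $K_{\delta}$ and $\sigma_{+}$ are analytic at $\delta=0$, where
$\sigma_{+}=\sqrt{2u_{1}u_{2}u_{3}}$ and $K_{\delta}$ becomes
\begin{equation}
K(u,v)=\sum_{i}u_{i}^{1-\nu}f_{i}(v_{i})\,,\qquad
f_{i}(v)=\frac{\epsilon_{i}^{\nu}}{C_{\nu}}P_{\nu}(v/\epsilon_{i})\,.\label{eq:K}
\end{equation}
From now on a dot denotes the derivative with respect to $2V_{0}t/\sqrt{S_{-}}$.
With a suitable sign convention for $\sigma_{\pm}$, the equations of motion are
\begin{equation}
\dot{u}_{1}=\delta\,\sigma_{+}(\partial_{u_{2}}-\partial_{u_{3}})K_{\delta}\,,
\qquad
\dot{v}_{1}=\sigma_{-}(\partial_{v_{2}}-\partial_{v_{3}})K_{\delta}\,,
\label{eq:eom}
\end{equation}
and their cyclic permutations. The equation for $\sigma_{-}$ follows from
\eqref{eq:gram}. Thus $u$ is slow and $z$ is fast.

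\subsection{Saddle points and their connections}

We first set $\delta=0$ and take $S_{-}$ large. By the Appendix, each $f_{i}$ is
convex and tends to $v^{\nu}$ as $S_{-}\to\infty$. The convergence is uniform, and
includes derivatives away from $v=0$. The domain $D$ tends to the simplex.

Consider the part of $\partial D$ near the edge $v_{3}=0$, away from the vertices.
By \eqref{eq:gram}, $S_{-}v_{3}$ tends there to
$(m_{1}^{2}v_{1}^{2}+m_{2}^{2}v_{2}^{2})/2v_{1}v_{2}$, together with its
derivatives along the edge. So $v_{3}/\epsilon_{3}$ stays bounded. It follows that
$f_{3}$ tends to zero in $C^{2}$ along the edge, and that $f_{3}'\to0$ there. The
restriction of $K$ to the edge therefore converges in $C^{2}$ to
$u_{1}^{1-\nu}v_{1}^{\nu}+u_{2}^{1-\nu}v_{2}^{\nu}$. This has a non-degenerate
minimum at $v_{1,2}=u_{1,2}/(1-u_{3})$.

Since $K$ is even in $\sigma_{-}$, the minimum along the edge is an equilibrium
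$z_{3}(u)$ of the fast flow. The other edges give $z_{1}(u)$ and $z_{2}(u)$. The
energies of these equilibria satisfy
\begin{equation}
K_{i}(u)\equiv K(u,z_{i}(u))\to(1-u_{i})^{1-\nu}\,.\label{eq:Ki}
\end{equation}
The convergence is in $C^{1}$, because $dK_{i}=\partial_{u}K$ at a critical point.

At $z_{3}$ the derivative $(\partial_{v_{2}}-\partial_{v_{3}})K$ tends to
$\nu K_{3}$, and the second derivative of $K$ along the edge tends to
$\nu(\nu-1)K_{3}/v_{1}v_{2}$. The linearized fast flow therefore tends to
\begin{equation}
\Delta\dot{v}_{1}=\nu K_{3}\,\sigma_{-}\,,\qquad
\dot{\sigma}_{-}=\nu(\nu-1)K_{3}\,\Delta v_{1}\,.
\end{equation}
Each $z_{i}$ is thus a saddle, with exponents $\pm\lambda$ where
\begin{equation}
\lambda\to\nu\sqrt{\nu-1}\,K_{i}\,.\label{eq:lambda}
\end{equation}

Fix $u_{0}\in(0,1/3)$ and the energy $\mathcal{E}=(1-u_{0})^{1-\nu}$. In the limit
\eqref{eq:Ki}, the curves $K_{i}=\mathcal{E}$ bound the triangle $u_{i}\geq u_{0}$.
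When $z$ sits at $z_{i}$, the slow velocity in \eqref{eq:eom} is generated by
$K_{i}$ and is tangent to side $i$. On side $3$ it decreases $u_{1}$ and so leads
to side $1$, and similarly from side $1$ to $2$ and from $2$ to $3$. For large
finite $S_{-}$ we therefore have a curvilinear triangle with transverse corners.
The slow velocity is non-zero on its sides and runs around it.

Now let $u$ be the corner where sides $1$ and $2$ meet, so that
$K_{1}=K_{2}=\mathcal{E}<K_{3}$. We claim that the fast flow has two heteroclinic
orbits from $z_{1}$ to $z_{2}$. Uniform convergence on $\partial D$, and $C^{2}$
convergence near the two minima, show that $K>\mathcal{E}$ on $\partial D$ except
at $z_{1}$ and $z_{2}$. The set
$\mathcal{C}=\{v:\,v_{i}\geq\epsilon_{i},\;K\leq\mathcal{E}\}$ is convex. It
contains a neighborhood of the interior point $v=u$ of $D$, where
$K\to1<\mathcal{E}$. With $z_{1}$ and $z_{2}$ removed, $\mathcal{C}$ is connected
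and misses $\partial D$, so it lies in the interior of $D$.

The boundary of $\mathcal{C}$ thus consists of two interior arcs joining $z_{1}$
and $z_{2}$. On them $K=\mathcal{E}$, and $d_{v}K\neq0$ by convexity. Each arc
lifts to two orbits, with opposite signs of $\sigma_{-}$, which by \eqref{eq:eom}
run in opposite directions. Each arc therefore supplies one orbit from $z_{1}$ to
$z_{2}$. This proves the claim, and the other corners are treated in the same way.

\subsection{Horseshoe\label{sec:horse}}

We now fix a large $S_{-}$ and show that, for small $\delta>0$, every sequence of
choices at the corners is realized by an orbit with $K_{\delta}=\mathcal{E}$. We
write $\asymp$ for equality up to factors bounded above and below independently
of $\delta$.

\subsubsection{Passage along a side}

Prolong side $i$ slightly at both ends. Choose a function $\theta(u)$ that
restricts to the slow time along it. Since $dK_{i}\neq0$, the variables
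$(\theta,z)$ are coordinates on the energy surface near the corresponding arc of
saddles.

We use Fenichel's theorem \cite{Fen}. In a smooth slow-fast system, a compact arc
of hyperbolic equilibria of the fast flow persists for small $\delta$ as a locally
invariant curve. It has locally invariant stable and unstable manifolds, with any
prescribed finite smoothness jointly in the variables and $\delta$.

Replace $z$ by coordinates $(q,p)$ in which these manifolds are $q=0$ and $p=0$.
In a tube $|q|,|p|\leq\eta$, with $\eta$ small and fixed, $\theta$ increases and
\begin{equation}
\delta\frac{dq}{d\theta}=\lambda^{u}q\,,\qquad
\delta\frac{dp}{d\theta}=-\lambda^{s}p\,,\qquad
\lambda^{u,s}=\lambda(\theta)+O(|q|+|p|+\delta)\,.
\end{equation}
The functions $\lambda^{u,s}$ have bounded derivatives and exceed some
$\lambda_{0}>0$. An orbit that enters through a given face $p=\pm\eta$ at
$\theta_{0}$, and leaves through a given face $q=\pm\eta$ at $\theta_{1}$, is a
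solution of
\begin{equation}
\log\frac{|q(\theta)|}{\eta}=-\frac{1}{\delta}\int_{\theta}^{\theta_{1}}
\lambda^{u}\,d\theta'\,,\qquad
\log\frac{|p(\theta)|}{\eta}=-\frac{1}{\delta}\int_{\theta_{0}}^{\theta}
\lambda^{s}\,d\theta'\,.\label{eq:bvp}
\end{equation}

The right hand sides preserve the bounds
$|q|\leq\eta e^{-\lambda_{0}(\theta_{1}-\theta)/\delta}$ and
$|p|\leq\eta e^{-\lambda_{0}(\theta-\theta_{0})/\delta}$. As a map of
$(\log|q|,\log|p|)$ in the supremum norm, their Lipschitz constant is at most a
constant times $\delta^{-1}\int(|q|+|p|)d\theta=O(\eta)$. There is thus a unique
solution. Write $Q=q(\theta_{0})$, $P=p(\theta_{1})$ and
$\Lambda=\delta^{-1}\int_{\theta_{0}}^{\theta_{1}}\lambda\,d\theta$. Then
\eqref{eq:bvp} gives $|Q|\asymp|P|\asymp e^{-\Lambda}$.

Differentiating \eqref{eq:bvp} with respect to $\theta_{1}$ gives a linear
equation with source $-\lambda^{u}/\delta$, evaluated at $\theta_{1}$, and an
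integral operator of norm $O(\eta)$. The derivative with respect to $\theta_{0}$
is similar. Hence, as functions of $(\theta_{0},\theta_{1})$,
\begin{equation}
\Big|\frac{\partial Q}{\partial\theta_{1}}\Big|\asymp
\Big|\frac{\partial P}{\partial\theta_{0}}\Big|\asymp\frac{e^{-\Lambda}}{\delta}\,,
\qquad
\frac{\partial Q}{\partial\theta_{0}},\;\frac{\partial P}{\partial\theta_{1}}
=O\Big(\frac{e^{-\Lambda}}{\delta}\Big)\,.\label{eq:PQ}
\end{equation}

\subsubsection{Passage around a corner}

Near either heteroclinic orbit, the flow takes an exit face of one tube to an entry
face of the next in bounded time. This defines a local diffeomorphism
$(\theta_{1},P)\mapsto(\theta_{0}',Q')$ that is regular at $\delta=0$.

At $\delta=0$ the point $u$ is conserved and serves as a coordinate on both faces.
The curve $P=0$ is $K_{i}(u)=\mathcal{E}$, and the curve $Q'=0$ is
$K_{i+1}(u)=\mathcal{E}$. These cross transversally, so $(P,Q')$ are also
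coordinates. For small $\delta$ the passage can therefore be written
\begin{equation}
(\theta_{1},\theta_{0}')=\Psi(P,Q')\,,\label{eq:corner}
\end{equation}
where $\Psi$ has bounded derivatives. Its value at the origin is within
$O(\delta)$ of the corner.

\subsubsection{Symbolic dynamics}

Number successive corners by $n\in\mathbb{Z}$ and choose one of the two
heteroclinic orbits at each. This fixes all entry and exit faces. An orbit with
this itinerary is a solution of
\begin{equation}
(\theta_{1}^{n},\theta_{0}^{n+1})=\Psi_{n}\big(P(\theta_{0}^{n},\theta_{1}^{n}),\,
Q(\theta_{0}^{n+1},\theta_{1}^{n+1})\big)\,,\qquad n\in\mathbb{Z}\,.
\end{equation}
By \eqref{eq:PQ} the right hand side is a contraction on sequences close to the
corner values, with an exponentially small constant. There is a unique solution.
It depends continuously on the itinerary, because only neighboring corners are
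coupled. Different choices use different faces, so they give different orbits. The
return map for a full circuit is thus conjugate, on these orbits, to the shift on
$2^{3}$ symbols.

To prove hyperbolicity, take a tangent vector on an exit face in a narrow cone
about $dP=0$. By transversality, its image on the next entry face has
$|dQ'|\asymp|d\theta_{1}|$ and $d\theta_{0}'=O(|d\theta_{1}|)$. By \eqref{eq:PQ},
on the following exit face
\begin{equation}
|d\theta_{1}'|\asymp\delta e^{\Lambda}|d\theta_{1}|\,,\qquad
|dP'|=O(\delta^{-1}e^{-\Lambda})\,|d\theta_{1}'|\,.
\end{equation}
The cone is therefore invariant and expanded. The same argument backwards in time
gives a stable cone. A side takes a time $(\theta_{1}-\theta_{0})/\delta+O(1)$, so
the growth rate is the mean of $\lambda(\theta)$ around the triangle, up to
$O(\delta|\log\delta|)$. We now use \eqref{eq:lambda}, restore the time $t$, and
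put $2S_{-}\simeq M_{-}^{2}$. This proves the following statement.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $d\geq3$, three positive masses, and
$1<\mathcal{E}<(3/2)^{\nu-1}$. If $M_{-}$ is large enough, and $M_{+}$ is then
large enough, the reduced planar flow of \eqref{eq:H} at $V=-\mathcal{E}V_{0}$ has
a compact, uniformly hyperbolic invariant set. A return map on it is conjugate to
the full shift on eight symbols. The Lyapunov exponent on this set is}
\begin{equation}
\lambda_{L}=d\sqrt{d-2}\;\frac{|V|}{M_{-}}\,\big(1+o(1)\big)\,,\label{eq:lyap}
\end{equation}
\emph{uniformly over its orbits, as $M_{+}\to\infty$ followed by $M_{-}\to\infty$.}
\medskip

The construction is uniform and smooth in $\mathcal{E}$ and $M_{-}$ on compact
ranges. By \eqref{eq:rc}, all the separations $b_{AB}$ grow without bound with
$M_{+}$.

\section{Many-Body Chaos\label{sec:many}}

A distant fourth particle perturbs the horseshoe weakly. It can nevertheless
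exchange charge with the triple, and over long times it might drive $M_{\pm}$ out
of the range of Theorem 1. We show that every itinerary is followed by some orbit
on which this does not happen.

\subsection{Adding a particle}

Let $\mathcal{P}_{N}$ be the space of planar $N$-body states with
$\sum m_{A}\xi_{A}^{\pm}=(M_{\pm},0,0)$. It is an invariant symplectic submanifold.
The rotations of the two hyperbolic planes act on it, with generators $M_{\pm}/2$.
Since $H_{0}$ generates one of these rotations, the flow of $H$ has the same entropy
as that of $\mathcal{H}_{N}=-V$. We work with the latter.

We use coordinates of the kind familiar from polygon spaces \cite{KaM}. Take a state
in $\mathcal{P}_{N}$ and add a particle of mass $m$ at
$\xi^{\pm}=(\cosh\rho_{\pm},\sinh\rho_{\pm},0)$, with $\rho_{\pm}>0$. Boost each
plane along this axis to the new center of mass, and rotate it by an angle
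$\psi_{\pm}$. The new generators $J_{\pm}$ satisfy
\begin{equation}
4J_{\pm}^{2}=M_{\pm}^{2}+m^{2}+2mM_{\pm}\cosh\rho_{\pm}\,.
\end{equation}

In these coordinates the symplectic form is
$\omega_{N+1}=\omega_{N}+dJ\wedge d\psi$. To see this, recall that flowing with a
function $F$ for a state-dependent time $s$ adds $dF\wedge ds$ to the form. The new
particle lies on a curve in each plane and contributes no area. The generators of
the boosts vanish identically on these states. The rotations give $dJ\wedge d\psi$.

The new invariants are
$c_{A,N+1}^{\pm}=\xi_{A}^{\pm0}\cosh\rho_{\pm}-\xi_{A}^{\pm1}\sinh\rho_{\pm}$. For
large $J_{\pm}$ they approach $J_{\pm}^{2}$ times positive functions on
$\mathcal{P}_{N}$. Put $J_{\pm}=J_{\pm}^{*}j_{\pm}$, with $|j_{\pm}-1|\leq1/2$. Then
\eqref{eq:Wlarge} gives
\begin{equation}
\mathcal{H}_{N+1}=\mathcal{H}_{N}+\varepsilon\big[\,j_{-}^{d}\,j_{+}^{2-d}R
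+o(1)\big]\,,\qquad\varepsilon=(J_{-}^{*})^{d}(J_{+}^{*})^{2-d}\,,\label{eq:add}
\end{equation}
where $R$ is a smooth positive function on $\mathcal{P}_{N}$. The error is small in
$C^{3}$ on compact sets if we take first $J_{-}^{*}$ and then $J_{+}^{*}$ large.
The second choice also makes $\varepsilon$ as small as we wish.

The function $j_{-}^{d}j_{+}^{2-d}$ has a positive definite Hessian. Its diagonal
entries are positive, and the determinant is a positive multiple of
$d(d-2)[(d-1)^{2}-d(d-2)]=d(d-2)$. This convexity is what will control the drift.

\subsection{Variational principle}

Suppose that an energy surface of $\mathcal{H}_{N}$ has a transverse section with
canonical coordinates $(x,y,\phi,I)$, where $x$ and $y$ are real and $\phi$ is a
vector of angles. Suppose that the flow defines two maps $F_{0}$ and $F_{1}$ from
disjoint compact parts of the section into the section, with bounded positive
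flight times. Suppose finally that they are given by
\begin{equation}
y=\partial_{x}\mathcal{G}_{s}\,,\quad y'=-\partial_{x'}\mathcal{G}_{s}\,,\quad
I=I'+\partial_{\phi}\mathcal{G}_{s}\,,\quad
\phi'=\phi+\partial_{I'}\mathcal{G}_{s}\,.\label{eq:gen}
\end{equation}
Here $\mathcal{G}_{s}(x,x',\phi,I')$ is smooth for $|x|,|x'|\leq\varrho$ and $I'$ in
a closed box $\mathcal{B}$ with center $I^{*}$. It is periodic in $\phi$ and has a
positive definite Hessian in $I'$. Define
\begin{equation}
L_{s}(x,x',\phi,w)=\max_{I'\in\mathcal{B}}\big[(I'-I^{*})\cdot w
-\mathcal{G}_{s}(x,x',\phi,I')\big]\,.\label{eq:L}
\end{equation}
The maximizer is unique, so $L_{s}$ is $C^{1}$ and $\partial_{w}L_{s}=I'-I^{*}$.
Also $L_{s}\to\infty$ as $|w|\to\infty$.

Given symbols $s_{n}\in\{0,1\}$, $n\in\mathbb{Z}$, consider the action
$\sum L_{s_{n}}(x_{n},x_{n+1},\phi_{n},w_{n})$, where $w_{n}=\phi_{n+1}-\phi_{n}$.
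Call a sequence \emph{minimal} if no finite segment can be improved while keeping
its end points fixed, the angles being fixed only modulo $2\pi$. Each $w_{n}$ then
minimizes $L$ among its lattice translates, so the $w_{n}$ are uniformly bounded.
Limits of minimizing segments give a minimal sequence for every choice of symbols.

Call a sequence \emph{interior} if all $|x_{n}|<\varrho$ and all maximizers in
\eqref{eq:L} are interior to $\mathcal{B}$. For an interior minimal sequence the
stationarity conditions are exactly \eqref{eq:gen}, so it is an orbit with
itinerary $(s_{n})$. We call the pair $\mathcal{G}_{0},\mathcal{G}_{1}$
\emph{confining} if every minimal sequence is interior. In that case the flight map
on a compact invariant set has the two-symbol shift as a factor. As the flight times
are bounded, the flow has positive topological entropy.

We need two facts about this notion.

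\subsubsection{Confinement is stable}

A pair that is uniformly close to a confining pair is confining. Otherwise there are
pairs converging to the given one, each with a minimal sequence that is not interior.
Shift the index so that the failure occurs at $n=0$, and pass to a subsequence along
which the symbols, $x_{n}$, $\phi_{n}$ modulo $2\pi$, $w_{n}$ and the maximizers all
converge. The limit is minimal for the given pair and is not interior, a
contradiction.

\subsubsection{Cyclic angles can be restored}

Suppose that $\mathcal{G}_{s}$ does not depend on some of the angles, say $\psi$,
with conjugate momenta $J$. If the reduced pair obtained by setting $J=J^{*}$ is
confining, then so is the full pair.

To prove this, take a minimal sequence of the full pair. Stationarity in $\psi_{n}$
shows that the maximizer $J$ is independent of $n$. If $J\neq J^{*}$, choose a
lattice vector $g$ with $(J-J^{*})\cdot g>0$, and subtract $g/k$ from $k$ consecutive
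increments of $\psi$. As $k\to\infty$ the action changes by $-(J-J^{*})\cdot g$,
which contradicts minimality. So $J=J^{*}$, and the action along the sequence equals
the reduced action.

The projected sequence is minimal for the reduced pair. Indeed, any competing segment
can be lifted without changing its action. One takes the increments of $\psi$ to be
$\partial_{J}\mathcal{G}_{s}$, evaluated at $J^{*}$ and the reduced maximizer. By
convexity this point is then the full maximizer. The mismatch in $\psi$ at the end of
the segment can be spread over the next $k$ steps. The cost tends to zero as
$k\to\infty$, because $J-J^{*}=0$ on those steps. A better reduced segment would thus
improve the full sequence. The projection is therefore minimal, hence interior, and
so is the full sequence.

\subsection{Three particles}

We now construct a confining pair for $N=3$, with $I=(M_{+}/2,M_{-}/2)$. Take a
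periodic orbit of the horseshoe that closes after one circuit. Let $\mathcal{A}$ be
the symplectic area of a disk spanning it in the reduced space, and let $T$ be its
period. Its lift to $\mathcal{P}_{3}$ closes up to a rotation $\Delta\phi$. Closing
the lift with that rotation and applying Stokes' theorem gives
\begin{equation}
d\mathcal{A}=T\,d\mathcal{H}_{3}-\Delta\phi\cdot dI\,.\label{eq:dA}
\end{equation}
We first show that, at fixed $\mathcal{H}_{3}$, the Hessian of $-\mathcal{A}(I)$ is
positive definite somewhere.

The curve traced by $z$ has bounded length as $\delta\to0$, and avoids the vertices
of the simplex, where $K>\mathcal{E}$. Its contribution to $\mathcal{A}$ is therefore
bounded at fixed $M_{-}$. The curve traced by $u$ has bounded length and tends to the
triangle. In the limit of Theorem 1 we thus have
\begin{equation}
-\mathcal{A}=M_{+}\big[\mathcal{T}+o(1)\big]\,,\qquad
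\mathcal{T}=\frac{1}{4}\int_{u_{i}\geq u_{0}}
\frac{du_{1}du_{2}}{\sqrt{u_{1}u_{2}u_{3}}}\,.\label{eq:area}
\end{equation}
The sign follows from $T>0$ in \eqref{eq:dA}, since the triangle shrinks as
$\mathcal{H}_{3}$ grows.

Put $\zeta=(1-u_{0})^{-1/2}$ and $\beta=d/(d-2)>1$. At fixed $\mathcal{H}_{3}$,
\eqref{eq:V0} gives $\zeta\propto M_{+}M_{-}^{-\beta}$ in the same limit. Near
$\zeta_{*}=\sqrt{3/2}$, the area $\mathcal{T}$ is $(\zeta_{*}-\zeta)^{2}$ times a
smooth positive function. Evaluate the Hessian of $M_{+}\mathcal{T}$ on the vectors
$(M_{+},0)$ and $(\beta M_{+},M_{-})$. Along the second, $\zeta$ has zero first
derivative and second derivative $-\beta(\beta-1)\zeta$. The Hessian is therefore
\begin{equation}
M_{+}\begin{pmatrix}\zeta^{2}\mathcal{T}''+2\zeta\mathcal{T}' &
\beta\zeta\mathcal{T}'\\
\beta\zeta\mathcal{T}' & -\beta(\beta-1)\zeta\mathcal{T}'\end{pmatrix}.
\end{equation}
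It is positive definite for $\zeta$ slightly below $\zeta_{*}$, where $\mathcal{T}'$
is small and negative and $\mathcal{T}''$ is positive and of order one.

Rescale $M_{\pm}$ and $\mathcal{A}$ by reference values, and choose a ball on which
this Hessian is at least $2\mu>0$. By \eqref{eq:area}, the smooth function
$-\mathcal{A}$ is uniformly close to $M_{+}\mathcal{T}$ on the ball. Subtract from it
the tangent plane of $M_{+}\mathcal{T}$ at the center, and $\mu/2$ times the squared
distance from the center. The result has an interior minimum. At that point, which we
take as $I^{*}$, the Hessian of $-\mathcal{A}$ is at least $\mu$. All parameters of
the triple are now fixed, and $\mathcal{B}$ is a small box around $I^{*}$.

The periodic orbit is a hyperbolic fixed point of an analytic area-preserving return
map that depends analytically on $I$. By Theorem 1 it has a transverse homoclinic
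orbit. Squaring the map if necessary, we may assume that its eigenvalues are positive.
Moser's normal form \cite{Mos} gives local canonical coordinates, analytic in $I$, in
which the map is $(q,p)\mapsto(qe^{\alpha},pe^{-\alpha})$ with
$\alpha=\alpha(qp,I)>0$. Complete these to canonical coordinates on a
rotation-invariant section by angles $\phi$ conjugate to $I$, and set
$x=(q-p)/\sqrt{2}$, $y=(q+p)/\sqrt{2}$.

Let $F_{0}$ consist of $2k$ iterations near the fixed point. Let $F_{1}$ consist of
$k$ iterations, the homoclinic excursion, and $k$ more iterations. Prescribe $I$, the
initial $p$ and the final $q$. For large $k$ this determines the orbit segment. For
$F_{0}$ this follows from the normal form. For $F_{1}$ one also uses transversality,
as in \eqref{eq:corner}. The initial $q$ and the final $p$ are exponentially small in
$k$, with their derivatives. The two domains are disjoint, since after $k$ iterations
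one orbit is near the fixed point and the other is near the homoclinic point.

Each iteration advances $\phi$ by a smooth function of $(q,p,I)$, which by
\eqref{eq:dA} equals $-\partial_{I}\mathcal{A}$ at the fixed point. The distances of
the iterates from the fixed point, and their derivatives, have bounded sums. Hence
both maps satisfy, in $C^{1}$,
\begin{equation}
y=-x+o(1)\,,\qquad y'=x'+o(1)\,,\qquad
\phi'-\phi=-2k\,\partial_{I}\mathcal{A}+O(1)\,.
\end{equation}
Being symplectic and rotation invariant, they have generating functions
$\mathcal{G}_{s}(x,x',I)$. The Hessians in $I$ are positive definite for large $k$.

At $I=I^{*}$ the reduced $L_{s}$ is a constant plus $(x^{2}+x'^{2})/2+o(1)$. A
sequence with $|x_{n}|=\varrho$ is improved by setting $x_{n}=0$, so the reduced pair
is confining. Restoring the cyclic angles $\phi$ gives a confining pair on
$\mathcal{P}_{3}$.

\subsection{Induction}

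Suppose that $\mathcal{P}_{N}$ has a confining pair $\mathcal{G}_{s}$, and add a
particle as in \eqref{eq:add}, keeping the same value of the Hamiltonian. Extend the
section to a hypersurface transverse to the flow. Its characteristic lines carry the
canonical coordinates to the perturbed energy surface, and we append $(\psi,J)$.

For small $\varepsilon$ the two flights persist, with disjoint domains. In the old
variables they change by $O(\varepsilon)$ in $C^{1}$, including derivatives with
respect to $j$. They are therefore described by generating functions
$\widehat{\mathcal{G}}_{s}(x,x',\phi,I',J)$, which do not depend on $\psi$. These are
periodic in $\phi$ by Poincar\'e's integral invariant, as the symplectic form is
exact. Since $\partial_{J}\widehat{\mathcal{G}}_{s}=\psi'-\psi
=\int\partial_{J}\mathcal{H}_{N+1}\,dt$, their Hessians in $(I',j)$ are
\begin{equation}
\begin{pmatrix}\partial_{I'}^{2}\mathcal{G}_{s}+O(\varepsilon) & O(\varepsilon)\\
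O(\varepsilon) & \varepsilon\big[\partial_{j}^{2}(j_{-}^{d}j_{+}^{2-d})
\int R\,dt+o(1)\big]\end{pmatrix},
\end{equation}
where the integral runs over the unperturbed flight. The diagonal blocks are positive
definite, and the off-diagonal blocks change the Schur complement only by
$O(\varepsilon^{2})$. The Hessians are thus positive definite.

At $J=J^{*}$ the functions $\widehat{\mathcal{G}}_{s}$ are, up to constants, uniformly
close to $\mathcal{G}_{s}$. They are confining by stability. Restoring the cyclic
angles $\psi$ gives a confining pair on $\mathcal{P}_{N+1}$, which completes the
induction.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $d\geq3$, every $N\geq3$, all
positive masses and every $G_{N}>0$, the flow of \eqref{eq:H} has a compact,
collision-free invariant set with positive topological entropy.}

\section{Conclusions}

At first order in $G_{N}$, the gravitational $N$-body problem in global AdS is
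governed by the explicit Hamiltonian \eqref{eq:H}, with the pair potential
\eqref{eq:W3} in four dimensions. It is integrable for two particles and chaotic for
three or more, whatever their masses. This establishes, in the sense of positive
topological entropy, the chaos anticipated for massive particles in \cite{LT}.

For $d=3$ we have $V_{0}\simeq8G_{N}M_{-}^{3}/3\pi M_{+}$. The three-body horseshoe
occurs for $1<|V|/V_{0}<\sqrt{3/2}$, and its Lyapunov time is
\begin{equation}
\lambda_{L}^{-1}\simeq\frac{M_{-}}{3|V|}
\simeq\frac{\pi M_{+}}{8\,\mathcal{E}\,G_{N}M_{-}^{2}}\,.
\end{equation}
This has the $1/G_{N}$ scaling estimated in \cite{LT}, and fixes the coefficient and
the dependence on the state. Being hyperbolic, the horseshoe survives any smooth
$SO(2,d)$ invariant correction of order $G_{N}^{2}$ to the particle Hamiltonian, once
$G_{N}$ is small enough.

Several questions remain open. We have not controlled the full Einstein equations,
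including radiation at higher orders, over long times. We have not shown that chaotic
orbits fill a set of positive volume, which is what the usual conjecture on random
matrix statistics \cite{BGS} would require. Level repulsion in the CFT is therefore
not proved. What the theorems exclude is that the leading gravitational dilatation
operator on three or more heavy constituents has a classical limit with only regular
motion.

\appendix

\section{Useful identities}

Along the ellipse \eqref{eq:ellipse} we have $r^{2}=a^{2}(1-k^{2}\sin^{2}\tau)$. In
terms of the complete elliptic integrals of modulus $k$,
\begin{equation}
\Big\langle\frac{1}{r}\Big\rangle=\frac{2\mathbf{K}}{\pi a}\,,\qquad
\Big\langle\frac{1}{r^{3}}\Big\rangle=\frac{2\mathbf{E}}{\pi ab^{2}}\,,\qquad
\Big\langle\frac{1}{r(1+r^{2})}\Big\rangle=\frac{2}{\pi a(1+a^{2})}\,
\boldsymbol{\Pi}\Big(\frac{a^{2}-b^{2}}{1+a^{2}},k\Big)\,,\label{eq:ell}
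\end{equation}
where $\boldsymbol{\Pi}(n,k)=\int_{0}^{\pi/2}(1-n\sin^{2}\tau)^{-1}
(1-k^{2}\sin^{2}\tau)^{-1/2}d\tau$.

For $c\geq1$, Laplace's integrals for the Legendre function and its second derivative
are
\begin{align}
P_{\nu}(c) & =P_{-\nu-1}(c)=\big\langle(c+\sqrt{c^{2}-1}\cos\tau)^{\nu}\big\rangle\,,
\label{eq:leg}\\
P_{\nu}''(c) & =\tfrac{1}{3}(\nu-1)\nu(\nu+1)(\nu+2)
\big\langle(c+\sqrt{c^{2}-1}\cos\tau)^{\nu-2}\sin^{4}\tau\big\rangle\,.
\end{align}
The second shows that $P_{\nu}$ is convex for $\nu>1$. The first shows that
$\epsilon^{\nu}P_{\nu}(v/\epsilon)\to C_{\nu}v^{\nu}$ as $\epsilon\to0$, uniformly for
$\epsilon\leq v\leq1$, where
\begin{equation}
C_{\nu}=\big\langle(1+\cos\tau)^{\nu}\big\rangle
=\frac{2^{\nu}\,\Gamma(\nu+\frac{1}{2})}{\sqrt{\pi}\,\Gamma(\nu+1)}\,.
\end{equation}
The convergence also holds in a complex neighborhood of any $v>0$, and so extends to
all derivatives there.

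\end{document}
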